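\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Classification of shape invariant potentials]{Classification of the shape invariant potentials that depend rationally on their parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the shape invariant potentials whose superpotential is a rational function of the parameter. No form is prescribed for the dependence on the space variable, and the parameter may be transformed by any rational map of infinite order. Apart from the harmonic oscillator and reflectionless potentials, the map must be a translation, and the potential is one of five classical potentials or a Wronskian extension from an explicit list. The extensions of the isotonic oscillator and of the Darboux-P\"oschl-Teller potential are those built on the extended shadow spectrum, including the confluent cases. The Morse and Kepler-Coulomb potentials have none. The Eckart potential has finitely many at special values of its coupling, and these appear to be new.
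\end{abstract}

\keywords{Shape invariant potentials, factorization method, Darboux transformations, Wronskian determinants, exceptional orthogonal polynomials}
\subjclass[2020]{81Q60, 81Q80, 33C45, 37K35}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A family of potentials is shape invariant if a Darboux transformation reproduces it, up to a change of the parameter and a shift of the energy \cite{IH,Gen}. In terms of the superpotential $w(x,a)$, the condition is
\begin{equation}\label{SI}
w(x,a)^2+w'(x,a)=w(x,f(a))^2-w'(x,f(a))+R(a),
\end{equation}
where the prime is the derivative in $x$. This equation accounts for the exact solvability of the textbook potentials of quantum mechanics, and finding all its solutions is a long-standing problem, see \cite{CKS}. Some hypothesis on the dependence on $a$ is needed, because every infinite chain of Darboux transformations gives a solution defined for integer $a$.

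Infeld and Hull \cite{IH} treated $f(a)=a+1$ with $w$ a finite sum of powers of $a$, and found the classical potentials. Their analysis was revisited in \cite{CR}. Bougie, Gangopadhyaya and Mallow \cite{BGM} recovered the same list for superpotentials with no explicit dependence on $\hbar$.

The discovery of exceptional orthogonal polynomials \cite{GKM} showed that these hypotheses are too narrow. Quesne \cite{Que} and Odake and Sasaki \cite{OS1,OS2} found infinitely many further solutions, in which $w$ is a rational function of $a$ whose poles move with $x$. G\'omez-Ullate, Grandati and Milson \cite{GGM} indexed the rational extensions of the isotonic oscillator and of the Darboux-P\"oschl-Teller potential by two Maya diagrams, and expressed shape invariance as an identity between their pseudo-Wronskians. These works construct shape invariant potentials, but they do not decide whether others exist.

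In this paper we answer that question for superpotentials that are rational in $a$. We assume only that $w$ is meromorphic in $x$ on some small disc, and we let $f$ be any rational map of infinite order. The result is Theorem~\ref{main}. Leaving aside the harmonic oscillator and the reflectionless potentials, $f$ is conjugate to a translation and $w$ belongs to an explicit list. The list consists of the classical potentials, the multi-indexed Laguerre and Jacobi potentials with their confluent cases, and some extensions of the Eckart potential that we have not found in the literature.

The main tool is the following. In most cases the potential has a pole with exponents $a$ and $1-a$. When $2a$ is an integer, a logarithm appears in the local solutions, and its coefficient is a polynomial in the energy. Shape invariance multiplies this polynomial by one linear factor at each step. Its ratio to the polynomial of a classical potential is therefore a fixed rational function, whose zeros and poles are the energies of the seed functions.

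The paper is organized as follows. Section~\ref{sec:DT} collects the facts on Darboux transformations that we need. Section~\ref{sec:list} constructs the list and states the theorem. Section~\ref{sec:red} reduces the problem to translations. Section~\ref{sec:morse} treats the Morse case and Section~\ref{sec:sing} the remaining ones.

The use of trivial monodromy to recognize Darboux transforms goes back to Duistermaat and Gr\"unbaum \cite{DG} and Oblomkov \cite{Obl}, and Veselov \cite{Ves} applied it to dressing chains. Lemma~\ref{movable} is a version of that idea. Maps $f$ of finite order lead to the periodic dressing chains of Veselov and Shabat \cite{VS} and to Painlev\'e equations, see \cite{GGM2}. They are not considered here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Darboux transformations}\label{sec:DT}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

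Throughout, $K$ is the field of meromorphic functions of $x$ on a disc, which we shrink when convenient. We write $\Delta g(a)=g(a+1)-g(a)$. The symbol $\propto$ means equality up to a nonzero factor independent of $x$ and of the energy $E$. A \emph{half-odd} number is an element of $\frac12+\Z$.

\subsection{One-step Darboux transformations}

Let $V=w^2-w'+E_0$ and $\widetilde V=w^2+w'+E_0$. The operator $A=\partial_x+w$ maps solutions of
\begin{equation}\label{schr}
-\psi''+V\psi=E\psi
\end{equation}
to solutions of the same equation for $\widetilde V$. The operator $A^\dagger=-\partial_x+w$ maps them back, and both compositions act as $E-E_0$. The seed function is $\exp(-\int w)$. A chain of such transformations whose seeds have Wronskian $W$ produces the potential $V-2(\log W)''$ \cite{Crum}.

The Riccati equation $Z^2-Z'=V+k^2$ has a unique formal solution
\begin{equation}\label{ric}
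Z(k)=k+\sum_{j\ge1}\sigma_j[V]\,k^{-j},\qquad
\sigma_1=\tfrac12V,\quad\sigma_2=\tfrac14V',\quad\sigma_3=\tfrac18(V''-V^2).
\end{equation}
The $\sigma_j$ are the usual KdV densities. They are homogeneous of weight $j+1$ when $V^{(i)}$ has weight $i+2$. For odd $j$ they contain $V^{(j+1)/2}$, with the nonzero coefficient that it has in $\sqrt{k^2+V}$. The Riccati equation and the action of $A$ on $\exp(-\int Z)$ give
\[
Z(k)+Z(-k)=\bigl(\log (Z(k)-Z(-k))\bigr)',\qquad \widetilde Z=Z-\bigl(\log(Z-w)\bigr)'.
\]
Expanding the logarithms, we see that $\sigma_j[V]$ has no residues for even $j$, and that \emph{a Darboux transformation with meromorphic superpotential preserves the residues of every $\sigma_j[V]$}. The same holds for formal Laurent series.

\begin{lem}\label{movable}
Suppose that a finite chain of Darboux transformations, with superpotentials meromorphic at $\xi$, leads from $V$ to a potential holomorphic at $\xi$. Then the superpotentials have integer residues at $\xi$, every $\sigma_j[V]$ has residue zero there, and $V=m(m+1)(x-\xi)^{-2}+O(1)$ with $m\in\Z$.
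\end{lem}

\begin{proof}
Go backwards along the chain. If $\widetilde V$ has at most a double pole, with coefficient $m(m+1)$, then $w$ has at most a simple pole, and its residue $r$ satisfies $r(r-1)=m(m+1)$. So $r\in\Z$, and the coefficient of $V$ is $r(r+1)$. The residues of the $\sigma_j$, including $\sigma_1=V/2$, vanish by invariance.
\end{proof}

\subsection{Resonance polynomials}

A \emph{singular family} is a formal series
\[
V=\frac{\rho(\rho-1)}{x^2}+\sum_{j\ge1}v_j(a)x^{j-2},\qquad \rho=a+s,\quad s\in\Z,\quad v_j\in\C(a).
\]
It is \emph{regular at} $t$ if no $v_j$ has a pole at $a=t$. Equation \eqref{schr} has unique formal solutions
\[
\psi_+=x^{\rho}(1+O(x)),\qquad \psi_-=x^{1-\rho}(1+O(x)),
\]
with coefficients in $\C(a)[E]$. Put $\hat v_2=v_2-E$ and $\hat v_j=v_j$ otherwise. The coefficients $g_i$ of $\psi_-$ satisfy
\[
i(i+1-2\rho)\,g_i=\sum_{j=1}^i\hat v_j\,g_{i-j}.
\]

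Let $V$ be regular at $t\in\frac12\Z$, and put $n=2(t+s)-1$. If $n>0$, then $\psi_+$ is regular at $a=t$ and $\psi_-$ has at most a simple pole. The residue solves \eqref{schr}, so
\[
\Res_{a=t}\psi_-=\gamma_t(E)\,\psi_+|_{a=t}.
\]
We call $\gamma_t$ the \emph{resonance polynomial}. If $n<0$ we define it in the same way, with $\psi_+$ and $\psi_-$ exchanged. For $n>0$ the recursion gives
\begin{equation}\label{gam}
\gamma_t=-\frac1{2n}\sum_{j_1+\dots+j_r=n}\frac{\hat v_{j_1}(t)\cdots\hat v_{j_r}(t)}{\prod_{i<r}n_i(n_i-n)},\qquad n_i=j_1+\dots+j_i,
\end{equation}
where the sum runs over all compositions of $n$. If $t$ is half-odd, $\gamma_t$ has degree $n/2$, and its leading coefficient depends only on $n$.

\begin{lem}\label{first}
Let $V$ be a singular family.
\begin{enumerate}
\item If $V$ is regular and $\gamma_t=0$ at all large positive integers $t$, then $V$ is even in $x$.
\end{enumerate}
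Let $\widetilde V\ne V$ be a singular family with the same $\rho$, and let $j$ be the least index with $v_j\ne\tilde v_j$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If both are regular and $\gamma_t\propto\tilde\gamma_t$ at all large positive half-odd $t$, then $j$ is odd.
\item If $\sigma_i[V]$ and $\sigma_i[\widetilde V]$ have the same residue at $x=0$ for all $i$, then $j$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
In \eqref{gam}, compositions with the same number of parts have denominators of the same sign. For (1), suppose that $j$ is the least odd index with $v_j\neq0$. The coefficient of $E^{(n-j)/2}$ in $\gamma_t$ comes from the compositions with one part $j$ and all other parts $2$. It is therefore a nonzero multiple of $v_j(t)$, which is impossible. For (2), the leading coefficients show that $\gamma_t=\tilde\gamma_t$. If $j$ were even, the coefficient of $E^{(n-j)/2}$ in $\gamma_t-\tilde\gamma_t$ would likewise be a nonzero multiple of $v_j(t)-\tilde v_j(t)$.

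For (3), suppose that $j$ is odd. The residue of $\sigma_j[V]$ is a polynomial in $v_0=\rho(\rho-1),v_1,\dots,v_j$, homogeneous of weight $j$ when $v_i$ has weight $i$. The coefficient of $v_j$ is a polynomial in $v_0$. It is not zero, because $V^{(j+1)/2}$ is the only term that contributes $v_0^{(j-1)/2}v_j$. Hence the two residues differ.
\end{proof}

The Darboux transformation with seed $\psi_+|_{E=E_0}$ has superpotential $-\rho/x+O(1)$. It produces a singular family with $\tilde\rho=\rho+1$, and
\begin{equation}\label{up}
A\psi_-=(1-2\rho)\,\widetilde\psi_-,\qquad A\psi_+=\frac{E_0-E}{2\rho+1}\,\widetilde\psi_+ .
\end{equation}
These formulas follow from the leading terms of $A\psi_-$ and $A^\dagger\widetilde\psi_+$. In the same way, the seed $\psi_-|_{E=E_0}$ gives $\tilde\rho=\rho-1$ and
\begin{equation}\label{down}
A\psi_+=(2\rho-1)\,\widetilde\psi_+,\qquad A\psi_-=\frac{E_0-E}{3-2\rho}\,\widetilde\psi_- .
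\end{equation}

\subsection{Rational series}

We shall use two classical facts about a Laurent series in $1/a$ with coefficients in an integral domain $\mathcal R$. By \emph{Kronecker's criterion}, it is rational over the fraction field if and only if its Hankel matrix has finite rank. Rationality is therefore preserved by analytic continuation of the coefficients and by homomorphisms to other domains. By \emph{Fatou's lemma} \cite{Cha}, if $\mathcal R$ has unique factorization, such a rational series equals $N/D$ with $N,D\in\mathcal R[a]$ and $D$ monic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Translationally shape invariant potentials}\label{sec:list}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The primary potentials}

If $f(a)=a+1$ and $R=\Delta\lambda$, condition \eqref{SI} becomes
\begin{equation}\label{T}
\Delta(w^2+\lambda)=w'(a)+w'(a+1).
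\end{equation}
Equivalently, the potential $V(a)=w^2-w'+\lambda$ satisfies $V(a+1)=w^2+w'+\lambda$. The classical solutions are the following.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{llll}
 & $w_0$ & $\lambda$ & $V_0$\\ \hline
Morse & $a+e^x$ & $-a^2$ & $e^{2x}+(2a-1)e^x$\\
Kepler-Coulomb & $-\dfrac ax+\dfrac ba$ & $-\dfrac{b^2}{a^2}$ & $\dfrac{a(a-1)}{x^2}-\dfrac{2b}x$\\
Isotonic & $-\dfrac ax+x$ & $4a$ & $\dfrac{a(a-1)}{x^2}+x^2+2a-1$\\
DPT & $-a\cot x+(a+c)\tan x$ & $(2a+c)^2$ & $\dfrac{a(a-1)}{\sin^2x}+\dfrac{(a+c)(a+c-1)}{\cos^2x}$\\
Eckart ($b\ne0$) & $-a\coth x+\dfrac ba$ & $-a^2-\dfrac{b^2}{a^2}$ & $\dfrac{a(a-1)}{\sinh^2x}-2b\coth x$
\end{tabular}
\end{center}
\medskip

Here $b,c\in\C$, and DPT stands for Darboux-P\"oschl-Teller. We identify superpotentials related by
\begin{equation}\label{aff}
w(x,a)\mapsto\mu\,w(\mu x+x_0,a),\qquad \mu\in\C^*,\quad x_0\in\C,
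\end{equation}
so the table also covers the Scarf and Rosen-Morse potentials.

\subsection{Their shape invariant extensions}

To each row we attach two multisets of energies $\cS_+$ and $\cS_-$.
\begin{itemize}
\item For Morse and Kepler-Coulomb, both are empty.
\item For the isotonic oscillator and DPT, $\cS_\pm$ consists of the numbers $\lambda(\mp(j+\frac12))$, $j=0,1,2,\dots$, counted with repetition.
\item For Eckart, both consist of the numbers $-p^2-q^2$, where $p>0$ is an integer, $q>0$ is half-odd and $pq=\pm b$. This set is finite, and it is nonempty exactly when $2b\in\Z$.
\end{itemize}
A pair of coprime monic polynomials $P,Q\in\C[E]$ is \emph{admissible} if, counting multiplicities, the roots of $P$ lie in $\cS_+$ and those of $Q$ lie in $\cS_-$.

Let $\psi^0_\pm$ be the Frobenius solutions for $V_0$. For each root $E_0$ of $P$, of multiplicity $m$, take the seeds $\partial_E^i\psi_+^0|_{E=E_0}$ with $0\le i<m$. Do the same with $Q$ and $\psi^0_-$. Let $W(x,a)$ be the Wronskian of all these seeds, with $W=1$ if there are none, and put
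\begin{equation}\label{ext}
w^{P,Q}=w_0-\Bigl(\log\frac{W(x,a+1)}{W(x,a)}\Bigr)',\qquad V^{P,Q}=V_0-2(\log W)''.
\end{equation}

\begin{prop}\label{suff}
For every admissible pair, $w^{P,Q}$ is rational in $a$ and solves \eqref{T}, with potential $V^{P,Q}$ and the same $\lambda$ as $w_0$.
\end{prop}

\begin{proof}
Let $\varphi=\exp(-\int w_0)$. By \eqref{up} with $E_0=\lambda(a)$, the operator $\partial_x+w_0$ maps the span of the seeds at $a$ onto their span at $a+1$. Hence the Wronskian of $\varphi$ and the seeds is proportional to $\varphi\,W(a+1)$. By Crum's formula, $\varphi\,W(a+1)/W(a)$ solves \eqref{schr} for $V^{P,Q}$ at $E=\lambda(a)$. Also $\Delta V^{P,Q}=2(w^{P,Q})'$. This proves \eqref{T}; it is the argument of \cite{OS2,GGM}.

For rationality it suffices to write each seed as an element of $K(a)$ times a factor whose logarithmic derivative lies in $K[a]$. For the isotonic oscillator,
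\[
\psi^0_+=x^ae^{x^2/2}\,{}_1F_1\bigl(\tfrac{2+E}4;a+\tfrac12;-x^2\bigr),\qquad
\psi^0_-=x^{1-a}e^{-x^2/2}\,{}_1F_1\bigl(\tfrac{2-E}4;\tfrac32-a;x^2\bigr),
\]
and for DPT,
\begin{align*}
\psi^0_+&=\sin^a\!x\,\cos^{1-a-c}\!x\;{}_2F_1\bigl(\tfrac{1-c+\sqrt E}2,\tfrac{1-c-\sqrt E}2;a+\tfrac12;\sin^2x\bigr),\\
\psi^0_-&=\sin^{1-a}\!x\,\cos^{a+c}\!x\;{}_2F_1\bigl(\tfrac{1+c+\sqrt E}2,\tfrac{1+c-\sqrt E}2;\tfrac32-a;\sin^2x\bigr).
\end{align*}
In both cases the $n$th coefficient of the hypergeometric series in $\psi^0_\pm$ is an element of $\C(a)$ times $\prod_{j<n}\bigl(E-\lambda(\mp(j+\frac12))\bigr)$. So the series terminate modulo $P$ and modulo $Q$ respectively.

For Eckart, choose the sign of $q$ so that $b=pq$, and let $E=-p^2-q^2$. In the variable $\zeta=\tanh(x/2)$, equation \eqref{schr} is Fuchsian with singular points $0,\pm1,\infty$. At $\zeta=\pm1$ the exponents are $\kappa_\pm$ and $-\kappa_\pm$, where $\kappa_\pm=|p\mp q|$ is half-odd. No logarithm occurs there, since the exponents differ by an odd integer and the potential is even in the local coordinate $e^{\mp x}$. Therefore
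\[
(2\zeta)^{-a}(1-\zeta)^{\kappa_+}(1+\zeta)^{\kappa_-}\psi^0_+
\]
is an entire function of $\zeta$ of polynomial growth. Solutions behave like $\zeta^{-a}$ and $\zeta^{a-1}$ at infinity, so for generic $a$ it is a polynomial of degree $\kappa_++\kappa_--1$. Its coefficients are rational in $a$ by the Frobenius recursion. Replacing $a$ by $1-a$ gives the statement for $\psi^0_-$.
\end{proof}

For the isotonic oscillator, and for DPT with $c\notin\Z$, the seeds are the functions $\phi_n$, $n\in\Z$, of the extended shadow spectrum of \cite{GGM}. The potentials $V^{P,Q}$ are then the extensions denoted there by $V^{\varnothing\otimes L}$, and $W$ is a gauge factor times a Laguerre or Jacobi pseudo-Wronskian.

\begin{example}
In the Eckart row take $b=\frac12$, $P=E+\frac54$ and $Q=1$. The seed is proportional to $\zeta^a(1-\zeta)^{-1/2}(1+\zeta)^{-3/2}(a+(a-1)\zeta)$, which gives
\[
w=-a\coth x-\frac1{\sinh x}+\frac1{2a}-\Bigl(\log\frac{(2a+1)e^x+1}{(2a-1)e^x+1}\Bigr)',\qquad \lambda=-a^2-\frac1{4a^2}.
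\]
\end{example}

\subsection{The classification}

We call a potential $V$ \emph{reflectionless} if $H=-\partial_x^2+V$ commutes with an operator of odd order whose square is $(E_0-H)\,h(H)^2$ for some polynomial $h$. These are the finite-gap potentials with rational spectral curve, that is, the multi-soliton potentials and their degenerations.

\begin{thm}\label{main}
Let $f\in\C(a)$ be nonconstant, with no iterate equal to the identity. Let $w\in K(a)$ and $R\in\C(a)$ satisfy \eqref{SI}. Then one of the following holds.
\begin{enumerate}
\item $w$ is an affine function of $x$ independent of $a$ (harmonic oscillator).
\item The potential $w^2-w'$ is reflectionless for all but finitely many $a$.
\item After a M\"obius change of $a$ and a substitution \eqref{aff}, we have $f(a)=a+1$ and $w=w^{P,Q}$ for a row of the table and an admissible pair $(P,Q)$.
\end{enumerate}
\end{thm}

Every entry of (3) occurs, by Proposition~\ref{suff}. Case (2) occurs for every $f$: the superpotential
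\[
w=\frac1{a-f(a)}+\frac1{x-a}-\frac1{x-f(a)}
\]
transforms $2/(x-a)^2$ into $2/(x-f(a))^2$. The next three sections prove the theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to translations}\label{sec:red}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Fixed poles}\label{sec:fixed}

An element of $K(a)$ has a Laurent expansion with coefficients in $K$ at each $a_0\in\C\cup\{\infty\}$. We call $a_0$ a \emph{fixed pole} if this expansion has negative order. Differentiation in $x$ does not lower the order. This subsection remains valid with $\C((x))$ in place of $K$. Put $U=w^2-w'$.

\begin{lem}\label{dich}
Either $U'$ has no fixed pole, or $f$ is a parabolic M\"obius map and its fixed point is the only fixed pole of $U'$. Every fixed pole of $w'$ is a fixed pole of $U'$.
\end{lem}

\begin{proof}
By \eqref{SI},
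\begin{equation}\label{Up}
U'=2ww'-w'',\qquad U'\circ f=2ww'+w''.
\end{equation}
If either function has a fixed pole at $a_0$, so does $w$. Then $ww'$ has smaller order than $w''$, and the two functions have the same leading term. Thus the divisor $\mathfrak d$ of fixed poles of $U'$ satisfies $f^*\mathfrak d=\mathfrak d$.

If $\mathfrak d\ne0$, then $f$ has degree one and permutes the points of $\mathfrak d$. Having infinite order, it fixes each of them. Equality of the leading terms makes the multiplier there a root of unity, so $f$ is parabolic.

Finally, a fixed pole of $w'$ is one of $w$, hence of $ww'$, hence of $U'$.
\end{proof}

Outside $\mathfrak d$, the principal parts of $U$ have coefficients independent of $x$. Choose $\lambda\in\C(a)$ so that $V=U+\lambda$ has no fixed pole outside $\mathfrak d$. Then
\begin{equation}\label{om}
V(f(a))+\omega=V(a)+2w'(a)
\end{equation}
for some $\omega\in\C(a)$, and $\omega$ has no pole outside $\mathfrak d$.

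If $\mathfrak d\ne0$, we choose the coordinate so that $f(a)=a+1$. Then $\omega$ is a polynomial, and we remove it by adding a polynomial to $\lambda$. We arrive at \eqref{T} with $\lambda\in\C(a)$.

For any solution of \eqref{T} that is rational in $a$, the lemma shows that $\Delta V=2w'$ has no finite fixed pole. Hence neither does $V$, and \emph{the finite fixed poles of $w$ are the poles of $\lambda$, with half their order}.

\subsection{Families without fixed poles}

\begin{prop}\label{bounded}
If $\mathfrak d=0$, then case (1) or (2) of Theorem~\ref{main} holds.
\end{prop}

\begin{proof}
Now $\omega\in\C$. Write \eqref{schr} as a system for $(\psi,\psi')$. Its matrix, and the matrix of $\partial_x+w$, are
\[
\cA(a,E)=\begin{pmatrix}0&1\\V(a)-E&0\end{pmatrix},\qquad
B(a,E)=\begin{pmatrix}w&1\\w^2+\lambda-E&w\end{pmatrix}.
\]
A \emph{morphism} from $\cA_1$ to $\cA_2$ is a matrix $M$, rational in $E$, with $M'=\cA_2M-M\cA_1$. So $B$ is a morphism from $\cA(a,E)$ to $\cA(f(a),E-\omega)$, and $\det B=E-\lambda(a)$.

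\smallskip
\emph{Step 1: all members of the family are isomorphic.} Let $F=K(E)$. We regard $\nabla=\partial_x-\cA$ as an operator on $F(a)^2$, and $a$ as the coordinate of the projective line over $F$. After shrinking the disc, the poles $a_i$ of $V$ belong to $K$. They are nonconstant functions of $x$. At every other point of the line, including infinity, the standard lattice is stable under $\nabla$.

The elements $f^n(a_i)$ of $K$ are pairwise distinct. Hence $V(f^n(a))$ is regular at $a=a_i$ for some $n$. Pulling back the standard lattice by $n$ successive matrices $B$, we obtain a $\nabla$-stable lattice at $a_i$ as well.

These lattices define a vector bundle of rank two on the projective line over $F$. Such a bundle is a sum of line bundles, over any field \cite{HM}. So there is $G\in GL_2(F(a))$ whose columns are a basis of the lattice at every finite point, and such that $G\operatorname{diag}(a^{k_1},a^{k_2})$ is a basis at infinity. The entry $(i,j)$ of $G^{-1}\cA G-G^{-1}G'$ is then a polynomial in $a$ of degree at most $k_i-k_j$.

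If $k_1\ne k_2$, this matrix is triangular, and $r'+r^2=V-E$ has a solution rational in $E$. Comparing degrees in $E$ shows that this is impossible. So the matrix is independent of $a$.

Replace $G$ by $G\,G|_{a=0}^{-1}$. Then $G$ is a morphism from $\cA_0(E)=\cA(0,E)$ to $\cA(a,E)$. Its determinant does not depend on $x$, and as a function of $a$ its finite zeros and poles are among the $a_i$. Hence $\det G=1$. The monic least common denominator $g(E)$ of the entries of $G$ lies in $K[E]$. The differential equation for $G$ shows that $g'G$ is polynomial in $E$, so $g'=0$. Thus $g\in\C[E]$, and $gG^{\pm1}$ are polynomial in $E$. We also obtain a morphism
\[
C(a,E)=G(f(a),E-\omega)^{-1}B(a,E)\,G(a,E),\qquad\det C=E-\lambda(a),
\]
from $\cA_0(E)$ to $\cA_0(E-\omega)$.

We recall the Burchnall-Chaundy theorem \cite{BC} in this language. Either every endomorphism of $\cA_0$ is scalar, or the endomorphisms form a field $\C(E)\oplus\C(E)Y$. In the second case $Y$ is traceless and $Y^2=\Pi(E)$ is a squarefree polynomial of odd degree. The endomorphisms polynomial in $E$ correspond to the differential operators that commute with the Schr\"odinger operator. Allowing rational dependence on further parameters only extends the scalars.

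\smallskip
\emph{Step 2: the case $\omega=0$.} Since $\det C$ is not a square, $C$ is not scalar. So $Y$ exists, and $C=\xi+\eta Y$ with $\xi,\eta\in\C(a,E)$. Regard $C$ as a function on the curve $Y^2=\Pi(E)$ over $\C(a)$. For every $n$, the matrix
\[
g^2\,C(f^{n-1}(a))\cdots C(a)=g^2\,G(f^n(a))^{-1}B(f^{n-1}(a))\cdots B(a)\,G(a)
\]
is polynomial in $E$, so the corresponding function has no finite pole. For $n=1$ this says that the finite poles of $C$ lie above roots of $g$. Those points are defined over $\C$, so all the factors $C(f^j(a))$ have the same order there. Taking $n$ large, we see that $C$ has no finite pole.

Hence $\xi$ and $\eta$ are polynomials in $E$, and $\xi^2-\eta^2\Pi=E-\lambda$ forces $\deg\Pi=1$. The endomorphism $g^2GYG^{-1}$ shows that $V(a)$ is reflectionless.

\smallskip
\emph{Step 3: the case $\omega\ne0$.} If $Y$ existed, conjugation by $C$ would show that $\Pi(E-\omega)/\Pi(E)$ is a square, which is false. So all endomorphisms are scalar. Let $\tilde a$ be a second indeterminate and put $M(a,\tilde a,E)=G(a,E)G(\tilde a,E)^{-1}$. Its poles in $E$ form a finite set $\Sigma\subset\C$. Since morphisms are unique up to scalars,
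\[
M(f(a),f(\tilde a),E-\omega)\,B(\tilde a,E)=\kappa\,B(a,E)\,M(a,\tilde a,E)
\]
with $\kappa\in\C(a,\tilde a,E)$. Taking determinants shows that $\lambda$ is constant and $\kappa=\pm1$. So, for $E_0\ne\lambda$, we have $E_0\in\Sigma$ if and only if $E_0-\omega\in\Sigma$. For a nonempty finite set this equivalence fails at two points or more. Hence $M$ is polynomial in $E$.

If $(m_1,m_2)$ is the first row of $M$, then
\[
1=\det M=m_1^2+m_1m_2'-m_1'm_2+(E-V(\tilde a))\,m_2^2 .
\]
The right side has degree $\max(2\deg m_1,2\deg m_2+1)$ in $E$. So $m_2=0$, $M=\pm1$, and $V$ does not depend on $a$. By \eqref{om}, $w=\frac12\omega x+c(a)$. Since $V'=\omega w$, the function $c$ is constant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expansion for large parameter and the Morse potential}\label{sec:morse}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

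From now on $w$ solves \eqref{T} and $U'$ has a fixed pole at infinity. Let $\deg$ denote the order of growth in $a$. By \eqref{Up}, we have $\deg w>0$ and $\deg U'=\deg w+\deg w'>0$. Also $\Delta U'=2w''$, so $\deg U'-1\le\deg w'$. Therefore $\deg w=1$ and $\deg w'\ge0$, and \eqref{T} gives $\deg\lambda\le2$. Write
\[
w=a\phi(x)+\sum_{k\ge0}\chi_k(x)a^{-k},\qquad\lambda=\lambda_2a^2+\lambda_1a+O(1).
\]
Comparing powers of $a$ in \eqref{T}, we get
\begin{equation}\label{odes}
\phi'=\phi^2+\lambda_2,\qquad\chi_0'=\phi\chi_0+\tfrac12\lambda_1,\qquad\chi_k'+(k-1)\phi\chi_k=F_k,
\end{equation}
where $F_k$ is a differential polynomial in $\phi,\chi_0,\dots,\chi_{k-1}$.

\begin{prop}\label{morse}
If $\phi$ is constant, then $w=a+e^x$ up to \eqref{aff} and a shift of $a$.
\end{prop}

\begin{proof}
Since $\chi_0$ is not constant, we may normalize $\phi=1$, $\lambda_1=0$ and $\chi_0=z$, where $z=e^x$. Then $u=w-a-z$ satisfies
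\begin{equation}\label{Mu}
\Delta\bigl(2(a+z)u+u^2+\lambda+a^2\bigr)=u'(a)+u'(a+1).
\end{equation}
This gives $\chi_1'=0$. For $k\ge2$, induction gives $F_k\in z^{2-k}\C[z]$, and hence $\chi_k\in z^{1-k}\C[z]$. By Fatou's lemma, $w=N/D$ with $N,D\in\C[z^{\pm1}][a]$ and $D$ monic. So at any given point $x$, the function $w(x,a+n)$ is holomorphic for large $n$, and Lemma~\ref{movable} applies for generic $a$.

Consequently there is $\tau\in\C[z,a]$, not divisible by $z$, such that $V+2(\log\tau)''$ is a Laurent polynomial in $z$ over $\C(a)$. Since $\Delta V=2w'$, so is
\[
\bar w=w+\Bigl(\log\frac{\tau(a+1)}{\tau(a)}\Bigr)'.
\]
The last term vanishes at $z=0$, at $z=\infty$ and at $a=\infty$.

If $w$ has a pole at $z=0$ or $z=\infty$, then $w(a)+w(a+1)$ has a pole of the same order. In that case
\[
\Delta w=\frac{w'(a)+w'(a+1)-\Delta\lambda}{w(a)+w(a+1)}
\]
is finite there. So only the constant term of $\bar w$ can depend on $a$, and $\bar w=z+\kappa(a)$ with $\kappa=a+O(1/a)$. At $z=\infty$ the last formula gives $\Delta\kappa=1$, so $\kappa=a$. At $z=0$, equation \eqref{T} shows that we may take $\lambda=-a^2$. Now $V-V_0=2(a+z)u+u^2-u'$ is finite at $z=\infty$ and vanishes at $z=0$. Hence
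\begin{equation}\label{Mtau}
u=-\Bigl(\log\frac{\tau(a+1)}{\tau(a)}\Bigr)',\qquad V=z^2+(2a-1)z-2(\log\tau)''.
\end{equation}

Suppose that $u\ne0$. Expand $u=\sum_{k\ge r}c_k(a)z^{-k}$, with $r\ge1$ and $c_r\ne0$. By \eqref{Mu},
\[
2\Delta c_{k+1}=-k\bigl(c_k(a)+c_k(a+1)\bigr)-2\Delta(ac_k)-\Delta\sum_{i+j=k}c_ic_j .
\]
So $c_r$ is constant, and $c_{r+i}$ is a polynomial of degree $i$. The leading coefficients $l_i$ satisfy $(i+1)l_{i+1}=-(r+1+2i)l_i$. Give $a$ and $z$ degree one. The homogeneous part of $u$ of highest degree is then
\[
c_r\,z^{-r}(1+2a/z)^{-(r+1)/2}.
\]
Let $\bar\tau(z,a)$ be the highest homogeneous part of $\tau$. Since $\tau(a)\tau(a+1)u$ is a polynomial, the product of $\bar\tau^2$ with the last expression is a polynomial. Thus $\bar\tau(\zeta,1)$ vanishes at $\zeta=-2$, to some order $m\ge1$.

By Lemma~\ref{movable} applied to $\sigma_3$, the form $V^2dx$ has no residue at any $z\in\C^*$. Put $z=a\zeta$ and integrate this form over a small circle around $\zeta=-2$. The square of $z^2+(2a-1)z$ contributes nothing. Dividing by $a^2$, letting $a\to\infty$ and integrating by parts, we get
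\[
0=\oint(\zeta^2+2\zeta)\,(\log\bar\tau)''\,dx=-\oint(2\zeta^2+2\zeta)\,d\log\bar\tau=-8\pi i\,m.
\]
This contradiction shows that $u=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Potentials with a centrifugal barrier}\label{sec:sing}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to treat nonconstant $\phi$. We first prove a statement about formal series, and then show that it applies to $w$.

\subsection{Comparison with a primary potential}

\begin{prop}\label{comp}
Let $w=-(a+s)/x+N/D$, where $s\in\Z$, $N,D\in\C[[x]][a]$ and $D$ is monic. Suppose that $w$ solves \eqref{T} with the function $\lambda$ of one of the last four rows of the table. Assume one of the following:
\begin{enumerate}
\item[(a)] $\lambda$ is a polynomial and $s=0$;
\item[(b)] $\lambda$ is not a polynomial, and $\sigma_j[V]$ and $\sigma_j[V_0]$ have the same residue at $x=0$ for all $j$.
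\end{enumerate}
Then $w=w^{P,Q}$ for an admissible pair. In particular, if $\lambda=0$ then $w=-a/x$.
\end{prop}

\begin{proof}
The potential $V$ is a singular family, regular outside a finite set. Formulas \eqref{up} hold with $E_0=\lambda(a)$ and $\widetilde\psi_\pm(a)=\psi_\pm(a+1)$. Taking residues, we obtain
\begin{equation}\label{rec}
\gamma_{t+1}\propto(E-\lambda(t))\,\gamma_t\quad(t\gg0),\qquad
\gamma_t\propto(E-\lambda(t))\,\gamma_{t+1}\quad(t\ll0).
\end{equation}

\smallskip
\emph{Step 1: the resonance polynomials of $V_0$.} For the primary potential, the two recursions hold for all $t\ge1$ and all $t\le-1$ respectively. At $a=\frac12$ we have $\psi_+^0=\psi^0_-$. Formulas \eqref{up} at $a=\pm\frac12$ therefore give $\gamma^0_{3/2}\propto E-\lambda(\frac12)$ and $\gamma^0_{-1/2}\propto E-\lambda(-\frac12)$. Hence, for half-odd $t\neq\frac12$,
\begin{equation}\label{g0}
\gamma^0_t\propto\prod_{r\in t+\Z,\ 0<r<t}(E-\lambda(r))\quad(t>0),\qquad
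\gamma^0_t\propto\prod_{r\in t+\Z,\ t\le r<0}(E-\lambda(r))\quad(t\le0).
\end{equation}
In case (b), $\gamma^0_0$ and $\gamma^0_1$ are nonzero multiples of $v_1=-2b\ne0$. So \eqref{g0} then holds for integer $t$ as well.

\smallskip
\emph{Step 2: in case (a), $V$ is even.} Fix $E\in\C$ and put $h(a)=x^{a-1}\psi_-(a)$. By \eqref{up},
\[
(1-2a)\,h(a+1)=\bigl(x\partial_x+1-a+xw(a)\bigr)h(a).
\]
Let $\mathcal O$ be the localization of $\C[[x,\epsilon]]$ at the prime ideal $(\epsilon)$, viewed inside $\C((\epsilon))((x))$. It is stable under $\partial_x$. By Section~\ref{sec:fixed}, $w$ has no finite fixed pole, so $w(t+\epsilon)\in\mathcal O$ for all $t$.

For integers $t\ll0$ we have $h(t+\epsilon)\in\C[[x,\epsilon]]$. Since $1-2t\ne0$, induction gives $h(t+\epsilon)\in\mathcal O$ for every integer $t$. For $t\gg0$, the series $\epsilon h(t+\epsilon)$ lies in $\C[[x,\epsilon]]\cap\epsilon\mathcal O=\epsilon\,\C[[x,\epsilon]]$. So $\gamma_t=0$, and $V$ is even by Lemma~\ref{first}(1).

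\smallskip
\emph{Step 3: construction of $P$ and $Q$.} By \eqref{rec}, there are coprime monic polynomials $P,Q$ with
\[
\gamma_t\propto\gamma^0_t\,P/Q\qquad\text{for all large positive half-odd }t.
\]
For these $t$, the polynomial $Q$ divides $\gamma^0_t$. Comparing degrees gives $\deg P-\deg Q=s$.

Starting from $V_0$, perform one transformation \eqref{down} for each root of $Q$, and then one transformation \eqref{up} for each root of $P$, counting multiplicities. Every family in this chain is regular at all large positive half-odd $t$. Indeed, $\psi_+$ is regular there, and so is $\psi_-|_{E=E_0}$ when $E_0$ is a root of the current resonance polynomial. Taking residues shows that a step \eqref{down} divides that polynomial by $E-E_0$, while a step \eqref{up} multiplies it by $E-E_0$, up to constants.

The final family $\widetilde V$ has $\rho=a+s$ and $\tilde\gamma_t\propto\gamma_t$. In case (a), both $V$ and $\widetilde V$ are even. In case (b), their $\sigma_j$ have the same residues. In either case Lemma~\ref{first} gives $V=\widetilde V$.

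\smallskip
\emph{Step 4: admissibility.} The chain composes to a monic differential operator $S$, with coefficients $S_i\in\C(a)((x))$, such that
\begin{equation}\label{S}
S\psi^0_+=\kappa_+(a)P(E)\,\psi_+,\qquad S\psi^0_-=\kappa_-(a)Q(E)\,\psi_-,\qquad\kappa_\pm\in\C(a)^*.
\end{equation}
Its kernel is thus spanned by the seeds of Section~\ref{sec:list}, and $V=V^{P,Q}$.

The relation $S(-\partial_x^2+V_0)=(-\partial_x^2+V)S$ expresses each $S_i'$ as a differential polynomial in $V$, $V_0$ and the preceding coefficients. Each integration introduces only one new element of $\C(a)$. So all the Laurent coefficients of $S$ are regular outside a single finite set of values of $a$. We may therefore take residues in \eqref{S} at every $t\in\frac12\Z$ with $|t|$ large. Since $P$ and $Q$ are coprime, this gives
\[
Q\mid\gamma^0_t\quad(t\gg0),\qquad P\mid\gamma^0_t\quad(t\ll0).
\]

For the isotonic oscillator and DPT, these conditions at half-odd $t$ are admissibility, by \eqref{g0}. If $\lambda=0$, then $P$ and $Q$ are coprime powers of $E$ of the same degree, so $P=Q=1$.

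In case (b), $\lambda$ is even, and we use both integer and half-odd $t$. Each root of $PQ$ equals $\lambda(p)=\lambda(q)$, with $p$ a positive integer and $q$ positive and half-odd. For Kepler-Coulomb this is impossible. For Eckart it means that $pq=\pm b$, and the root is $-p^2-q^2$. It is simple, because $p$ and $q$ are the only positive solutions $r$ of $\lambda(r)=-p^2-q^2$.

So $(P,Q)$ is admissible. Finally, $V$ and $\lambda$ determine $w^2$ and $w'\neq0$, so $w=w^{P,Q}$.
\end{proof}

\subsection{Absence of logarithms}

We return to the solution $w\in K(a)$, with $\phi$ nonconstant. By \eqref{odes}, $\phi$ is meromorphic in the plane and has a pole. We place it at the origin, so that $\phi=-1/x+O(x)$. The linear equations \eqref{odes} continue all the $\chi_k$ along any path that avoids the poles of $\phi$. By Kronecker's criterion we may assume that our disc is close to the origin.

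The function $\chi_0$ has at most a simple pole at $x=0$, which we remove by a shift of $a$. Put $\ell=\log x$. For $k\ge1$, induction in \eqref{odes} gives $\chi_k\in\C\{x\}[\ell]$, where $\C\{x\}$ is the ring of convergent series. Thus
\[
u=w+\frac ax=\sum_{j\ge0}c_j\,x^j,\qquad c_j\in\C[\ell]((1/a)).
\]

\begin{lem}\label{nolog}
The $c_j$ do not depend on $\ell$. Hence $u=N/D$ with $N,D\in\C\{x\}[a]$ and $D$ monic.
\end{lem}

\begin{proof}
Equation \eqref{T} reads
\begin{equation}\label{C}
(2a+2+j+\partial_\ell)\,c_j(a+1)-(2a-j-\partial_\ell)\,c_j(a)=\Delta\Bigl(\delta_{j1}\lambda+\sum_{i+i'=j-1}c_ic_{i'}\Bigr).
\end{equation}
Let $c_{jk}$ be the coefficient of $a^{-k}$ in $c_j$. On the left side, the coefficient of $a^{-k}$ is $2(j+1-k+\partial_\ell)c_{jk}$ plus a linear expression in the $c_{jk'}$ with $k'<k$. Solving for $c_{jk}$ raises the degree in $\ell$ only when $k=j+1$, and then by one. By induction, the degree $n_j$ of $c_j$ in $\ell$ is at most $j$.

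So the coefficients of $u$, as a series in $1/a$, lie in $\C[[x,y]]$ with $y=x\ell$. Fatou's lemma over this ring shows that $c_j\in\C[\ell][a,1/D_0(a)]$ for a polynomial $D_0\in\C[a]$ independent of $j$.

Suppose that $n_j$ exceeds the degree in $\ell$ of the right side of \eqref{C}. Then the leading coefficient $h$ of $c_j$ satisfies $(2a+2+j)h(a+1)=(2a-j)h(a)$. It is therefore a constant multiple of $\prod_{i=0}^j(a+i-j/2)^{-1}$, and $D_0(j/2)=0$. This happens for only finitely many $j$. For all larger $j$ we have $n_j\le\max_{i+i'=j-1}(n_i+n_{i'})$.

Assume now that some $c_j$ depends on $\ell$. By the last inequality, $n_j/(j+1)$ attains a maximum $\theta>0$. Let $\bar c_j$ be the coefficient of $\ell^{\theta(j+1)}$ in $c_j$, or zero if this exponent is not an integer. Then $\bar u=\sum\bar c_jx^j$ is not zero, and the $\bar c_j$ satisfy \eqref{C} with $\lambda=0$.

The map that takes the coefficient of $\ell^{\theta i}$ in each term of $\sum h_i(\ell)x^i$ is a homomorphism on the ring of series with $\deg h_i\le\theta i$. It takes $xu$ to $x\bar u$, so $\bar u$ is rational in $a$ by Kronecker's criterion. By Fatou's lemma, Proposition~\ref{comp}(a) applies to $-a/x+\bar u$ with $\lambda=0$. It gives $\bar u=0$, a contradiction. The last assertion is Fatou's lemma over $\C\{x\}$.
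\end{proof}

If $\lambda$ is a polynomial, we rescale $x$ and add a constant to $\lambda$ so that it becomes $0$, $4a$ or $(2a+c)^2$. Theorem~\ref{main} then follows from Proposition~\ref{comp}(a).

\subsection{The Kepler-Coulomb and Eckart cases}

Suppose finally that $\lambda$ has a pole at $a_0\in\C$. By Section~\ref{sec:fixed}, $a_0$ is a fixed pole of $w$, but not of $V$ or $w'$. Let $k(a)=\sqrt{-\lambda(a)}$. It is meromorphic at $a_0$, and we choose its sign so that $w$ and $k$ have the same leading term.

Both $w$ and the series \eqref{ric}, formed with $V(a)$ and $k(a)$, solve $Z^2-Z'=V+k^2$ in $K((a-a_0))$. Their difference $\delta$ satisfies $\delta'=(w+Z)\delta$, and comparison of orders gives $\delta=0$. Thus
\begin{equation}\label{wkb}
w=k(a)+\sum_{j\ge1}\sigma_j[V(a)]\,k(a)^{-j}.
\end{equation}

Let $I_j$ be the residue of $\sigma_j[V(a)]$ at $x=0$. It is a rational function of $a$, invariant under $a\mapsto a+1$, and hence constant. Choose a small circle around $x=0$ on which the reduced denominator of $w$, with its factors $a-a_0$ removed, does not vanish at $a=a_0$. We integrate \eqref{wkb} over this circle, for $a\ne a_0$ near $a_0$. By Lemma~\ref{nolog}, Lemma~\ref{movable} applies at every pole $\xi\ne0$ inside the circle. So, for some integer $n_0$,
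\begin{equation}\label{res}
n_0-a=\sum_{j\ \mathrm{odd}}I_j\,k(a)^{-j}
\end{equation}
as a formal series in $a-a_0$.

It follows that $a_0=n_0$, that $k$ has a simple pole, and that $I_1\ne0$. Inverting the odd series in \eqref{res}, we see that $1/k$ is an odd function of $a-a_0$. Hence $\lambda$ is even in $a-a_0$. A second pole would give a second centre of symmetry and make $\lambda$ periodic, which is impossible.

Now shift $a$ by the integer $a_0$, rescale $x$ so that $\lambda_2\in\{0,-1\}$, and add a constant to $\lambda$. Then
\[
\lambda=\lambda_2a^2-b^2/a^2,
\]
where $b\ne0$ is the residue of $w$ at $a=0$. This is the function $\lambda$ of the Kepler-Coulomb or the Eckart row, and the residue of $w$ at $x=0$ is $-(a+s)$ with $s\in\Z$.

The derivation of \eqref{res} applies in this normalization both to $w$ and to $w_0$, with $n_0=0$ and the same $k(a)$. Since \eqref{res} determines all the $I_j$, hypothesis (b) of Proposition~\ref{comp} holds. This completes the proof of Theorem~\ref{main}. \qed

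%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Outlook}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Rational dependence on the parameter is enough to determine the shape invariant potentials. Outside the harmonic and reflectionless cases, the parameter map is a translation and the superpotential is the elementary function \eqref{ext}. The dispersion relation $E_n=\lambda(a+n)-\lambda(a)$ is then always one of those found by Infeld and Hull. In particular, a scaling $a\mapsto qa$ of infinite order, or a map of degree at least two, gives only harmonic and reflectionless potentials within this class.

The theorem also applies to a superpotential that is rational in several parameters $\alpha\in\C^M$ and shape invariant under a translation $\alpha\mapsto\alpha+\varepsilon$. One restricts it to a generic line $\alpha+a\varepsilon$. In case (3), apart from the origin and scale of $x$, the only continuous parameters are $a$ and at most one of $b$, $c$. This accounts for the observation in \cite{GGM} that the known translationally shape invariant potentials have at most two parameters.

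We have not enumerated the superpotentials that occur in the reflectionless case. Nor does the theorem cover transcendental dependence on $a$, or shape invariance in several steps. The last problem is a natural next step, since the resonance polynomials transform in the same way under chains of any length.

\end{document}
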